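\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\kbar}{\overline{k}}
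\newcommand{\perf}{\mathrm{perf}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\nc}{\mathrm{nc}}
\newcommand{\Hmo}{\mathrm{Hmo}}
\newcommand{\num}[1]{\underline{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Galois representations, finite models, and periods]{Galois representations, finite models, and periods of dg categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich defined the \'etale cohomology of a dg category by means of $K(1)$-local $K$-theory, and Tabuada extended the other mixed realizations to dg categories. We prove that, over a number field or a finite field, every continuous $\ell$-adic Galois representation ($\ell$ odd and invertible) is the entire \'etale cohomology of a finitely generated algebra. If the representation is computable, it is the \'etale cohomology of a finitely presented algebra, of a smooth dg algebra and, up to a trivial summand, of a finite dimensional dg algebra. The representations at different primes can be prescribed independently. The proof combines equivariant Moore towers with a Higman-type theorem for noncommutative realizations. As a further application, we obtain a single finite dimensional dg algebra whose periods are all the periods.
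\end{abstract}

\maketitle

\section{\'Etale cohomology of dg categories}\label{sec:etale}
Let $k$ be a number field or a finite field, $\kbar$ an algebraic closure, $G:=\Gal(\kbar/k)$, and $\ell$ a prime invertible in $k$. Our conventions on differential graded (=dg) categories are collected in \S\ref{sub:dg}. Following Kontsevich \cite{KontsevichTalk}, the {\em \'etale cohomology} of a dg category $\cA$ is the collection of $\bbZ_\ell[G]$-modules
$$ H^i_\ell(\cA):=\pi_{-i}L_{K(1)}K(\cA\otimes_k\kbar)\,,\qquad i\in\bbZ\,,$$
where $K$ is nonconnective algebraic $K$-theory and $L_{K(1)}$ is $K(1)$-localization at $\ell$. Since $H^{i+2}_\ell\simeq H^i_\ell(-1)$, only $H^0_\ell$ and $H^1_\ell$ matter. For the perfect complexes on a smooth variety $X$, Thomason \cite{Thomason} identified them, after inverting $\ell$, with $\oplus_nH^{2n}_{et}(X_{\kbar},\bbQ_\ell(n))$ and $\oplus_nH^{2n+1}_{et}(X_{\kbar},\bbQ_\ell(n))$. This definition is the origin of Tabuada's noncommutative mixed realizations \cite{Tabuada}.

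The Galois representations of a scheme of finite type are very special, even if the scheme is neither smooth nor proper. Over a finite field the eigenvalues of Frobenius are algebraic. Over a number field the representations are de Rham at $\ell$ and unramified almost everywhere. Their Euler characteristic does not depend on $\ell$. Similar properties have been conjectured for dg categories which are both smooth and proper; see \cite{KontsevichTalk,KontsevichNotes,TabuadaWeil}. In that direction, Matsumoto \cite[Thm.~1.2]{Matsumoto} recently attached de Rham representations to every smooth proper dg category over an $\ell$-adic field, using refined topological cyclic homology in place of $K$-theory.

Which Galois representations arise from dg categories given by a finite amount of data? There are only countably many such dg categories, so some effectivity condition is unavoidable. We use the following one.

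\begin{definition}[Computable lattices]\label{def:lattice}
An {\em $\ell$-adic lattice} is a free $\bbZ_\ell$-module $V$ of finite rank $r\geq0$ with a continuous action of $G$. It is {\em computable} if, for some basis of $V$, there is an algorithm which on input $n$ returns a finite Galois extension $k\subseteq k'\subseteq\kbar$ and a homomorphism $\Gal(k'/k)\to\mathrm{GL}_r(\bbZ/\ell^n)$ giving the action on $V/\ell^n$. A family of lattices is {\em computable} if a single algorithm does this for all its members.
\end{definition}

The first main result says that nothing beyond computability is required.

\begin{theorem}\label{thm:Galois}
Let $k$ be a number field or a finite field. For every odd prime $\ell\neq\mathrm{char}(k)$, let $V^0_\ell$ and $V^1_\ell$ be $\ell$-adic lattices.
\begin{itemize}
\item[(i)] There is a finitely generated $k$-algebra $A$ with $G$-equivariant isomorphisms $H^0_\ell(A)\simeq V^0_\ell$ and $H^1_\ell(A)\simeq V^1_\ell$ for all these primes $\ell$.
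\end{itemize}
If the family $(V^0_\ell,V^1_\ell)_\ell$ is computable, then moreover:
\begin{itemize}
\item[(ii)] The algebra $A$ can be chosen finitely presented.
\item[(iii)] There is a dg algebra $S$ of finite type, in particular smooth, with $H^0_\ell(S)\simeq V^0_\ell$ and $H^1_\ell(S)\simeq V^1_\ell$ for all these primes $\ell$.
\item[(iv)] There is a finite dimensional dg algebra $P$, in particular proper, with $H^0_\ell(P)\simeq V^0_\ell\oplus\bbZ_\ell^2$ and $H^1_\ell(P)\simeq V^1_\ell$ for all these primes $\ell$. Here $G$ acts trivially on $\bbZ_\ell^2$.
\end{itemize}
\end{theorem}

The point of Theorem \ref{thm:Galois} is that the whole cohomology is prescribed, integrally. It would be easy to find $V$ inside a module of infinite rank, such as a module of continuous functions on $G$. Here $A$, $S$, and $P$ have cohomology of finite rank, as varieties do, and yet the Galois action is arbitrary.

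\begin{remark}[Limits of the theorem]
We do not prove or disprove the conjectures on dg categories which are smooth and proper at the same time, nor Blanc's lattice conjecture \cite{Blanc} for them. Theorem \ref{thm:Galois} shows that each of the two hypotheses, taken alone, imposes no arithmetic constraint at all, even when the cohomology is known to be of finite rank. The prime $\ell=2$ is not covered.
\end{remark}

\section{Examples of Galois representations}\label{sec:examples}
In each of the following examples $\ell$ is odd and the lattices which are not mentioned are zero. Theorem \ref{thm:Galois} realizes the example by a finitely presented algebra, by a smooth dg algebra, and (adding $\bbZ_\ell^2$) by a finite dimensional dg algebra. None of these phenomena occurs for a scheme of finite type.

\smallbreak\noindent\textbf{Transcendental eigenvalues of Frobenius.}
Let $k=\bbF_q$, and let $V^0_\ell$ be the lattice of rank one on which Frobenius acts by $\lambda:=1+\sum_{n\geq1}\ell^{n!}$. The partial sums of this series violate the $\ell$-adic Liouville inequality, so $\lambda$ is transcendental over $\bbQ$.

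\smallbreak\noindent\textbf{Representations which are not Hodge--Tate.}
Let $k=\bbQ$ and let $\langle\chi\rangle\colon G\to1+\ell\bbZ_\ell$ be the pro-$\ell$ part of the cyclotomic character. Take for $V^0_\ell$ the character $\langle\chi\rangle^{1/2}$. It is unramified away from $\ell$, but its Sen weight is not an integer. In particular it is not de Rham.

\smallbreak\noindent\textbf{Ramification at every prime.}
Let $k=\bbQ$ and let $p_1,p_2,\ldots$ be the primes. The infinite product $\prod_np_n^{\ell^n}$ converges in $\lim_m\bbQ^\times/(\bbQ^\times)^{\ell^m}=H^1(G,\bbZ_\ell(1))$. The corresponding extension $V^0_\ell$ of $\bbZ_\ell$ by $\bbZ_\ell(1)$ is computable, has rank two, and is ramified at every prime. This happens although the algebra realizing it is defined over $\bbZ[1/N]$ for some $N$.

\smallbreak\noindent\textbf{Dependence on $\ell$.}
For every $\ell$ take the trivial lattice $V^0_\ell$ of rank $\ell$. The $\ell$-adic Euler characteristics of the resulting algebra are finite and pairwise distinct.

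\section{Finite models}\label{sec:models}
In this section $k$ is an arbitrary field. The passage from infinite to finite data in Theorem \ref{thm:Galois} is not specific to \'etale cohomology. It applies to the following invariants.

\begin{definition}\label{def:admissible}
A functor $E\colon\Hmo(k)\to\cT$ to a triangulated category is an {\em admissible invariant} if:
\begin{itemize}
\item[(a)] for every short exact sequence of dg categories $\cA\to\cB\to\cC$, the sequence $E(\cA)\to E(\cB)\to E(\cC)$ is part of a distinguished triangle;
\item[(b)] $E(D)\to E(H^0(D))$ is invertible for every dg algebra $D$ concentrated in degrees $\leq0$;
\item[(c)] $E(D)\to E(D[t])$ is invertible for every $k$-algebra $D$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:admissible}
Homotopy $K$-theory $KH$ is admissible, condition (b) being a theorem of Land--Tamme \cite[Prop.~3.14]{LT}. Hence so is $KH(-\otimes D)$ for every $k$-algebra $D$. In the setting of \S\ref{sec:etale}, the map $K\to KH$ is an equivalence modulo $\ell$; see \cite{Weibel,TabuadaCoeff}. Therefore $\cA\mapsto L_{K(1)}K(\cA\otimes\kbar)$ is an admissible invariant with values in spectra with an action of the abstract group $G$. Other examples are periodic cyclic homology in characteristic zero \cite{Goodwillie} and topological $K$-theory over $\bbC$ \cite{Blanc,Konovalov}.
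\end{example}

Let $k$ be perfect and $R$ a commutative $\bbQ$-algebra. Tabuada \cite[Thm.~1.2]{Tabuada} extends each modified mixed realization $\mathrm{H}$ of schemes to a functor $H^\nc$ on dg categories. By construction \cite[\S6]{Tabuada}, every $H^\nc$ is the composition of an additive functor with
$$\bM:=\Phi^r\circ U(-)_R\colon\Hmo(k)\too\mathrm{Ho}(\mathrm{Mod}(\mathrm{KGL}_R))\,.$$
Here $U(-)_R$ is the noncommutative mixed motive and $\Phi^r$ is right adjoint to the embedding of $\mathrm{KGL}_R$-modules into noncommutative mixed motives.

\begin{proposition}\label{prop:admissible}
The functor $\bM$ is an admissible invariant.
\end{proposition}

\begin{definition}\label{def:rp}
A ring $B_0$ is {\em recursively presented} if there is a surjection $\bbN\to B_0$, $n\mapsto b_n$, for which the sets
$$\Sigma_+:=\{(a,a',c)\mid b_a+b_{a'}=b_c\}\,,\qquad\Sigma_\times:=\{(a,a',c)\mid b_ab_{a'}=b_c\}$$
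are recursively enumerable. A $k$-algebra is {\em recursively presented}, resp.\ {\em countably defined}, if it is the quotient of $k\otimes_\bbZ B_0$ by a finitely generated ideal, where $B_0$ is a recursively presented, resp.\ countable, ring.
\end{definition}

The condition on $B_0$ says that it has a presentation with countably many generators and a recursively enumerable set of relations. Every finitely presented $k$-algebra is recursively presented. The second main result is a converse at the level of invariants.

\begin{theorem}\label{thm:models}
Let $B$ be a recursively presented $k$-algebra. There are a finitely presented $k$-algebra $A$, a dg algebra of finite type $S$, and a finite dimensional dg algebra $P$ concentrated in degrees $-1,0,1$, such that
$$E(A)\simeq E(S)\simeq E(B)\qquad\text{and}\qquad E(P)\simeq E(B)[-1]\oplus E(k)^{\oplus2}$$
for every admissible invariant $E$. If $B$ is only countably defined, the assertion on $A$ holds with ``finitely generated'' in place of ``finitely presented''.
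\end{theorem}

\begin{corollary}[Bounded dimension]\label{cor:bounded}
There is an absolute constant $N$ such that, for $k=\bbQ$, the dg algebras $P$ of Theorems \ref{thm:Galois} and \ref{thm:models} can always be chosen of dimension at most $N$.
\end{corollary}

Theorem \ref{thm:models} belongs to the tradition of Higman's embedding theorem \cite{Higman}, which was proved for rings by Belyaev \cite{Belyaev}. Its closest precursor is the work of Baumslag--Dyer--Miller \cite{BDM}, who used Higman's theorem to prescribe the homology of finitely presented groups. An embedding alone gives no control on $E$, and we construct $A$ directly. The step from $A$ to $P$ uses the idea of Neeman--Ranicki--Schofield \cite{NRS} of writing a finitely presented algebra as a localization of a finite dimensional one. Without any finiteness requirement, Ramzi--Sosnilo--Winges \cite{RSW} proved that every spectrum is the $K$-theory of a stable category.

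\section{Periods of finite models}\label{sec:periods}
Let $k\subset\bbC$ be a number field. Tabuada \cite[Def.~4.1]{Tabuada} attaches to a dg category $\cA$ its algebra of periods
$$\cP^\nc(\cA)\subseteq\bbC[t,t^{-1}]/\langle1-(2\pi i)t^2\rangle=\bbC\oplus\bbC t\,.$$
This is the $k$-subalgebra generated by the elements $c\,t^m$, where $c$ is a period of the degree $m$ component of the de Rham--Betti realization $(H^\ast_{dRB})^\nc(\cA)$. For a finite dimensional algebra of finite global dimension it consists of algebraic numbers; see \cite[Example~4.4]{Tabuada}. For finite dimensional dg algebras, whose general theory is due to Orlov \cite{Orlov}, the opposite extreme occurs. Let $\bP\subset\bbC$ be the ring of periods of all Nori motives over $k$, in which $2\pi i$ is invertible; see \cite{HM}. The third main result is the following.

\begin{theorem}\label{thm:periods}
Every dg category $\cA$ satisfies $\cP^\nc(\cA)\subseteq\bP\oplus\bP t$. Equality holds for some finitely presented algebra, for some dg algebra of finite type, and for some finite dimensional dg algebra.
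\end{theorem}

\begin{proposition}[Undecidability]\label{prop:undecidable}
No algorithm decides, given a finite dimensional dg $\bbQ$-algebra $P$, whether $\cP^\nc(P)=\bbQ$. The same holds for finitely presented $\bbQ$-algebras.
\end{proposition}

\section{Preliminaries}
Algebras are associative and unital unless we say otherwise, and $\bbN$ contains $0$.

\subsection{Dg categories}\label{sub:dg}
We use cohomological gradings and refer to \cite{Keller} for dg categories and their short exact sequences. We write $\Hmo(k)$ for the category of small dg categories with the derived Morita equivalences inverted. A dg algebra is {\em smooth} if it is perfect as a bimodule over itself, and {\em proper} if its total cohomology is finite dimensional. If $r_1,\ldots,r_l$ are noncommutative polynomials in $x_1,\ldots,x_m$, then
\begin{equation}\label{eq:cell}
k\langle x_1,\ldots,x_m,z_1,\ldots,z_l\rangle\,,\qquad|x_i|=0\,,\quad|z_j|=-1\,,\quad dz_j=r_j\,,
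\end{equation}
is of {\em finite type} in the sense of To\"en--Vaqui\'e, and hence smooth; see \cite[\S2]{TV}.

Let $E$ be an admissible invariant. Condition (a) implies that $E$ is an additive invariant. So $E$ sends semi-orthogonal decompositions and finite products to direct sums, and the morphism induced by a direct sum of bimodules is the sum of the induced morphisms; see \cite{TabuadaAdd}. We need three standard facts.

\begin{lemma}\label{lem:graded}
If $D=\oplus_{n\geq0}D_n$ is a graded algebra, viewed in cohomological degree $0$, then $E(D_0)\simeq E(D)$.
\end{lemma}
\begin{proof}
By (c), the evaluations $D[t]\to D$ at $0$ and at $1$ have the same image under $E$. Their compositions with the homomorphism $\sum d_n\mapsto\sum d_nt^n$ are the projection onto $D_0$ and the identity.
\end{proof}

\begin{lemma}\label{lem:idempotent}
For every idempotent $e$ of an algebra $D$, there is a distinguished triangle $E(eDe)\to E(D)\to E(D/DeD)\to E(eDe)[1]$.
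\end{lemma}
\begin{proof}
The module $eD$ generates a copy of $\perf_\dg(eDe)$ inside $\perf_\dg(D)$. The dg quotient \cite{Drinfeld} is Morita equivalent to the dg algebra obtained from $D$ by freely adjoining an element $h=ehe$ of degree $-1$ with $dh=e$. This dg algebra lives in degrees $\leq0$ and has $H^0=D/DeD$. Now apply (a) and (b).
\end{proof}

Let $L$ be the Leavitt algebra, with generators $u_0,u_1,v_0,v_1$ and relations
\begin{equation}\label{eq:Leavitt}
v_iu_j=\delta_{ij}\,,\qquad u_0v_0+u_1v_1=1\,.
\end{equation}
The next argument is the algebraic form of one due to Cuntz \cite{Cuntz}.

\begin{lemma}\label{lem:Leavitt}
We have $E(L)=0$.
\end{lemma}
\begin{proof}
Consider the endomorphism $\varphi(x)=u_0xv_0+u_1xv_1$. Since $\varphi(x)u_j=u_jx$, its bimodule is $u_0L\oplus u_1L\simeq L\oplus L$, and so $E(\varphi)=2$. On the other hand, $\varphi(u_j)=wu_j$ with $w:=\sum_{a,b}u_au_bv_av_b$. The elements $u_au_bu_cv_{c'}v_{b'}v_{a'}$ are the matrix units of a unital subalgebra $M_8(k)\subset L$, in which $w$ is an even permutation matrix. Writing $w$ as a product of elementary matrices, we find $w(t)\in\mathrm{SL}_8(k[t])$ with $w(0)=1$ and $w(1)=w$. The homomorphism $L\to L[t]$ given by $u_j\mapsto w(t)u_j$ and $v_j\mapsto v_jw(t)^{-1}$ joins the identity to $\varphi$. Hence $1=2$ in $\End(E(L))$.
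\end{proof}

\subsection{Recursion}\label{sub:recursion}
We refer to \cite{Rogers}. The {\em primitive recursive} functions $\bbN^a\to\bbN$ are obtained from the zero functions, the projections, and the successor, by composition and by the rule
\begin{equation}\label{eq:recursion}
f(x,0)=g(x)\,,\qquad f(x,n+1)=h(x,n,f(x,n))\,.
\end{equation}
Every nonempty recursively enumerable subset of $\bbN^3$ is the image of a primitive recursive map $\bbN\to\bbN^3$. Such a map can be found effectively from an index of the set and one of its elements.

For a number field or a finite field we fix a computable model of $\kbar$. Polynomials over these fields and their finite extensions can be factored effectively. Hence the finite Galois extensions of $k$ in $\kbar$, their Galois groups, and the restriction maps between these, can be listed effectively.

\begin{remark}\label{rk:fg}
Suppose that $k$ is generated as a field by $\lambda_1,\ldots,\lambda_m$. Every $k$-algebra $B$ is then the quotient of $k\otimes_\bbZ B$ by the elements $\lambda_i\otimes1-1\otimes\lambda_i$, because the two homomorphisms from $k$ to that quotient agree on a subfield containing the $\lambda_i$. So a $k$-algebra which is countable, resp.\ recursively presented, as a ring is countably defined, resp.\ recursively presented, as a $k$-algebra.
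\end{remark}

\section{Proof of Theorem \ref{thm:Galois}}
We construct a countable algebra with the required cohomology, and then apply Theorem \ref{thm:models}, whose proof in \S\ref{sec:proof-models} is independent of this section.

The construction is topological. One would like a Moore space on which $G$ acts with prescribed homology. This is Steenrod's problem, which has a negative answer for finite groups \cite{Carlsson}. We use instead a tower of spaces, each having one unwanted homology group, which is killed by the next map of the tower. The only arithmetic input is that, for $\ell$ odd,
\begin{equation}\label{eq:cd}
H^3(G,M)=0\quad\text{for every finite discrete $G$-module $M$ of $\ell$-power order}\,;
\end{equation}
see \cite[II, \S3.3 and \S4.4]{Serre}. Until the last step of the proof, we fix an odd prime $\ell\neq\mathrm{char}(k)$.

Let $W$ be a finite $G$-module of $\ell$-power order, and $\Gamma$ a finite continuous quotient of $G$ through which the action factors. Let $K(W,4)$ be the simplicial abelian group corresponding under Dold--Kan to $W$ placed in degree $4$, and let $E\Gamma$ be the simplicial set $[m]\mapsto\Gamma^{m+1}$. Put
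$$Y(W,\Gamma):=K(W,4)\wedge E\Gamma_+\,,\qquad X(W,\Gamma):=\text{the $7$-skeleton of }Y(W,\Gamma)\,.$$
The pointed simplicial set $Y(W,\Gamma)$ is weakly equivalent to $K(W,4)$, is finite in each degree, and is reduced to the base point in degrees $<4$. The diagonal action of $\Gamma$ is free away from the base point. By Eilenberg--MacLane \cite{EM}, the integral homology of $K(W,4)$ in degrees $4,5,6,7$ is $W$, $0$, $W/2W$, and the $2$-torsion of $W$. The last two groups vanish because $\ell$ is odd. Consequently, the reduced homology of $X(W,\Gamma)$ is concentrated in degrees $4$ and $7$, and its reduced cellular chains form an exact sequence
\begin{equation}\label{eq:resolution}
0\too Z\too C_7\too C_6\too C_5\too C_4\too W\too0\,.
\end{equation}
Here the $C_i$ are finitely generated free $\bbZ[\Gamma]$-modules and $Z=H_7(X(W,\Gamma))$.

\begin{lemma}\label{lem:kill}
Let $W$ and $\Gamma$ be as above and let $\rho\colon W'\to W$ be a homomorphism of finite $G$-modules of $\ell$-power order. There are a finite quotient $\Gamma'$ of $G$, through which both $G\to\Gamma$ and the action on $W'$ factor, and a pointed $G$-map
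$$f\colon|X(W',\Gamma')|\too|X(W,\Gamma)|$$
which induces $\rho$ on $H_4$ and zero on $H_7$.
\end{lemma}
\begin{proof}
Let $\epsilon\in\Ext^4_{\bbZ[\Gamma]}(W,Z)$ be the class of \eqref{eq:resolution}. As $W$ is finite and $Z$ is torsion-free, $\Hom_\bbZ(W,Z)=0$. So we have an isomorphism, compatible with inflation,
$$\Ext^4_{\bbZ[\Gamma]}(W,Z)\simeq H^3(\Gamma,\Ext^1_\bbZ(W,Z))\,.$$
The coefficient module is finite of $\ell$-power order. By \eqref{eq:cd}, the inflation of $\epsilon$ to every sufficiently large finite quotient $\Gamma'$ of $G$ is zero. Choose such a $\Gamma'$ through which $G$ acts on $W'$.

Write $X:=X(W,\Gamma)$ and $X':=X(W',\Gamma')$, and let $C'_i$ and $Z'$ be the terms of \eqref{eq:resolution} for $X'$. The natural simplicial map $q\colon X'\to X$ induces a morphism between the two exact sequences which is $\rho$ on the right. Its left component $q_\ast\colon Z'\to Z$ therefore represents the pull-back of $\epsilon$ in
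$$\Ext^4_{\bbZ[\Gamma']}(W',Z)=\mathrm{coker}\big(\Hom_{\Gamma'}(C'_7,Z)\too\Hom_{\Gamma'}(Z',Z)\big)\,.$$
This pull-back is zero. Hence $q_\ast\colon Z'\to Z$ extends to an equivariant homomorphism $h\colon C'_7\to Z$.

Since $H_7(Y(W,\Gamma))=0$, the group $Z$ is generated by the classes of the attaching maps of the $8$-cells of $Y(W,\Gamma)$. In particular, the Hurewicz map $\pi_7|X|\to Z$ is surjective. Choose a $7$-cell $c$ in each $\Gamma'$-orbit of $7$-cells of $X'$. Modify $|q|$ in the interior of $c$ by pinching off a $7$-sphere and mapping it to $|X|$ with Hurewicz image $-h(c)$. The action on the cells is free, so these modifications extend uniquely to an equivariant map $f$. On cellular chains, $f$ agrees with $q_\ast$ in degrees $\leq6$ and equals $q_\ast-h$ in degree $7$. It therefore induces $\rho$ on $H_4$ and zero on $Z'$.
\end{proof}

Given an $\ell$-adic lattice $V$ and $n\geq1$, set $W_n:=\Hom(V,\bbZ/\ell^n)(2)$, with the reduction maps $W_{n+1}\to W_n$.

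\begin{proposition}[Moore towers]\label{prop:tower}
There are finite pointed simplicial sets $X_n$, $n\geq1$, of dimension $\leq7$, on which $G$ acts through finite continuous quotients, and pointed simplicial $G$-maps $X_{n+1}\to X_n$, such that:
\begin{itemize}
\item[(i)] $\widetilde H_i(X_n)=0$ for $i\neq4,7$;
\item[(ii)] the tower of $G$-modules $(H_4(X_n))_n$ is isomorphic to $(W_n)_n$;
\item[(iii)] the maps $H_7(X_{n+1})\to H_7(X_n)$ are zero.
\end{itemize}
If $V$ is computable, then the tower is produced by an algorithm, which depends effectively on $\ell$ and on the algorithm for $V$.
\end{proposition}
\begin{proof}
Choose a quotient $\Gamma_1$ through which $G$ acts on $W_1$. Given $\Gamma_n$, Lemma \ref{lem:kill} provides $\Gamma_{n+1}$ and a pointed $G$-map from $|X(W_{n+1},\Gamma_{n+1})|$ to $|X(W_n,\Gamma_n)|$. Kan's fibrant replacement $\mathrm{Ex}^\infty$ (see \cite{Kan}) commutes with fixed points of finite groups. Hence this map is represented by a pointed simplicial $G$-map into $\mathrm{Ex}^\infty X(W_n,\Gamma_n)$. The source being finite, we obtain by adjunction an integer $j_n$ and a pointed simplicial $G$-map
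$$f_n\colon\Sd^{j_n}X(W_{n+1},\Gamma_{n+1})\too X(W_n,\Gamma_n)$$
inducing the reduction on $H_4$ and zero on $H_7$. Here $\Sd$ is barycentric subdivision, and homology groups are identified through the last vertex map. We set $X_n:=\Sd^{j_1+\cdots+j_{n-1}}X(W_n,\Gamma_n)$, with transition maps $\Sd^{j_1+\cdots+j_{n-1}}(f_n)$.

Suppose that $V$ is computable. Then the $G$-modules $W_n$ are computable too. Given $\Gamma_n$, we list all triples $(\Gamma_{n+1},j_n,f_n)$ and test the two conditions on homology, which is a finite computation. Lemma \ref{lem:kill} holds for every $\Gamma_n$, so this search stops whatever the earlier choices were.
\end{proof}

We now turn spaces into algebras by taking piecewise polynomial functions, as in \cite[\S3]{CT}. Consider the simplicial algebra $[m]\mapsto\cO(\Delta^m):=\kbar[t_0,\ldots,t_m]/(\sum t_i-1)$. For a finite simplicial set $X$, let $\cO(X)$ be the $\kbar$-algebra of simplicial maps from $X$ to it. If $X$ is pointed, let $J(X)\subset\cO(X)$ be the ideal of functions vanishing at the base point. Recall from \cite{Weibel} that $KH$ extends to non-unital rings, where it satisfies excision, is homotopy invariant and matrix invariant, and commutes with filtered colimits. We write $F(X,-)$ for the spectrum of pointed maps.

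\begin{lemma}\label{lem:functions}
There is an equivalence $KH(J(X))\simeq F(X,K(\kbar))$, natural with respect to pointed maps of $X$ and to automorphisms of $\kbar$.
\end{lemma}
\begin{proof}
Consider the natural maps
$$KH(\cO(X))\too\holim_{\Delta^m\to X}KH(\cO(\Delta^m))\longleftarrow\holim_{\Delta^m\to X}K(\kbar)=F(X_+,K(\kbar))\,.$$
The second is an equivalence by homotopy invariance. The first is an equivalence when $X$ is empty or a simplex. Its target sends the attachment of a simplex to a homotopy cartesian square. So does its source, by excision, because $\cO$ sends pushouts to pullbacks and $\cO(\Delta^m)\to\cO(\partial\Delta^m)$ is surjective. By induction on the dimension and on the number of simplices, the first map is always an equivalence. Now take the fiber of the restriction to the base point.
\end{proof}

If $G$ acts on $X$ through a finite continuous quotient, it acts on $J(X)$ by $(\sigma\phi)(x)=\sigma(\phi(\sigma^{-1}x))$. This action is continuous and semilinear, so Galois descent gives $J(X)^G\otimes_k\kbar\simeq J(X)$. Using the tower of Proposition \ref{prop:tower}, define non-unital commutative $k$-algebras
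$$I^\varepsilon(V):=\colim_nJ(S^\varepsilon\wedge X_n)^G\,,\qquad\varepsilon\in\{0,1\}\,.$$
For a non-unital algebra $I$, we write $H^i_\ell(I):=\pi_{-i}L_{K(1)}KH(I\otimes\kbar)$.

\begin{proposition}\label{prop:cohomology}
We have $H^\varepsilon_\ell(I^\varepsilon(V))\simeq V$ as $G$-modules and $H^{1-\varepsilon}_\ell(I^\varepsilon(V))=0$. Moreover, $H^\ast_{\ell'}(I^\varepsilon(V))=0$ for every prime $\ell'\neq\ell$ invertible in $k$.
\end{proposition}
\begin{proof}
Suspending the $X_n$ shifts the spectrum by one, so it suffices to treat $\varepsilon=0$. Let $\mathbf{K}:=L_{K(1)}K(\kbar)$. By Suslin's theorems \cite{Suslin1,Suslin2}, $\mathbf K$ is $\ell$-adic complex $K$-theory, with $\pi_{2j}\mathbf K=\bbZ_\ell(j)$ as a $G$-module and no odd homotopy. By Lemma \ref{lem:functions} and the finiteness of the $X_n$, the spectrum $L_{K(1)}KH(I^0(V)\otimes\kbar)$ is the $K(1)$-localization of
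$$\mathbf F:=\colim_nF(X_n,\mathbf K)\,,$$
with the diagonal action of $G$. Since $\mathbf F$ is a $\mathbf K$-module, this localization is the $\ell$-completion of $\mathbf F$.

The dimensions of the $X_n$ are bounded. Hence the colimit of their Atiyah--Hirzebruch spectral sequences is a convergent $G$-equivariant spectral sequence
$$\colim_n\widetilde H^a(X_n;\bbZ_\ell(j))\Longrightarrow\pi_{2j-a}\mathbf F\,.$$
By the universal coefficient theorem and Proposition \ref{prop:tower}(i)--(ii), only $a=5$ and $a=7$ can contribute. For $a=7$ the terms are $\Hom(H_7(X_n),\bbZ_\ell(j))$, whose colimit is zero by Proposition \ref{prop:tower}(iii). For $a=5$ we obtain
$$\colim_n\Ext^1_\bbZ(W_n,\bbZ_\ell(j))=\colim_n\Hom(W_n,\bbQ_\ell/\bbZ_\ell(j))=V(j-2)\otimes\bbQ_\ell/\bbZ_\ell\,.$$
So $\mathbf F$ has no even homotopy, and $\pi_{-1}\mathbf F=V\otimes\bbQ_\ell/\bbZ_\ell$. The natural exact sequences
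$$0\too\Ext^1(\bbZ/\ell^\infty,\pi_i\mathbf F)\too\pi_i(\mathbf F^\wedge_\ell)\too\Hom(\bbZ/\ell^\infty,\pi_{i-1}\mathbf F)\too0$$
now give $\pi_0(\mathbf F^\wedge_\ell)=V$ and $\pi_{-1}(\mathbf F^\wedge_\ell)=0$. At a prime $\ell'\neq\ell$ the same spectral sequence is zero, because $\Ext^1_\bbZ(W_n,\bbZ_{\ell'})=0$.
\end{proof}

We now let $\ell$ vary over the odd primes invertible in $k$, and set
$$I:=\bigoplus_\ell\big(I^0(V^0_\ell)\oplus I^1(V^1_\ell)\big)\,.$$
Since $KH$ preserves direct sums of non-unital rings, Proposition \ref{prop:cohomology} gives $H^i_\ell(I)\simeq V^i_\ell$ for $i=0,1$ and all $\ell$.

Next we add a unit without changing the cohomology. The Leavitt algebra $L$ acts on the vector space with basis $\bbN$, with $u_j$ acting as $n\mapsto2n+j$ and $v_j$ as its transpose. These matrices have finitely many nonzero entries in each row and column. So $L$ acts on both sides on the algebra $M_\infty(I)$ of finitely supported matrices, and we can form the unital algebra
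$$B:=M_\infty(I)\oplus L\,.$$
It contains $M_\infty(I)$ as an ideal with quotient $L$. Excision, matrix invariance, and Lemma \ref{lem:Leavitt} yield $H^i_\ell(B)\simeq H^i_\ell(I)\simeq V^i_\ell$.

The ring $B$ is countable. Suppose that the family of lattices is computable. An element of $J(X)^G$ is a finite list of polynomials over $\kbar$, one for each nondegenerate simplex, subject to decidable conditions. By Proposition \ref{prop:tower}, these rings and the transition maps between them are computable, uniformly in $\ell$, $\varepsilon$, and $n$. Two elements of a colimit are equal if they agree at some finite stage, which is a recursively enumerable condition. Hence $B$ is a recursively presented ring.

By Remark \ref{rk:fg} and Example \ref{ex:admissible}, Theorem \ref{thm:models} applies to $B$ and to the invariants $L_{K(1)}K(-\otimes\kbar)$, for all $\ell$ at once. This proves (i)--(iii). For (iv), perform the construction for the computable family $(V^1_\ell,V^0_\ell(-1))_\ell$. The resulting algebra $B$ has $H^0_\ell(B)\simeq V^1_\ell$ and $H^{-1}_\ell(B)\simeq H^1_\ell(B)(1)\simeq V^0_\ell$. The dg algebra $P$ of Theorem \ref{thm:models} satisfies $H^i_\ell(P)\simeq H^{i-1}_\ell(B)\oplus H^i_\ell(k)^{\oplus2}$. As $H^0_\ell(k)=\bbZ_\ell$ and $H^1_\ell(k)=0$, the proof is complete. \qed

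\section{Proof of Proposition \ref{prop:admissible}}
The functor $U(-)_R$ is localizing and $\bbA^1$-invariant by construction, and $\Phi^r$ is triangulated. This gives (a) and (c). For (b) we use two facts from \cite[\S10]{Tabuada}. First, $\bM$ inverts a dg functor $\cA\to\cB$ as soon as
$$KH(\perf_\dg(Y)\otimes\cA)\too KH(\perf_\dg(Y)\otimes\cB)$$
is invertible for every smooth projective $k$-scheme $Y$. Second, by Zariski descent, this holds if the same map is invertible for every smooth affine $Y=\mathrm{Spec}(C)$. If $D$ is concentrated in degrees $\leq0$, then so is $C\otimes D$, and $H^0(C\otimes D)=C\otimes H^0(D)$. So (b) for $\bM$ follows from (b) for $KH$. \qed

\section{Proof of Theorem \ref{thm:models}}\label{sec:proof-models}
There are three steps. We realize $B$ as a corner $eCe$ of a finitely presented algebra $C$. We then modify $C$, keeping the corner, so that the quotient by the ideal generated by $e$ becomes invisible to $E$. Finally, we pass to dg algebras.

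\subsection{A finitely presented algebra with a prescribed corner}
Paths are composed from right to left. By a {\em calculus} we mean a finite quiver with vertices $0,\ldots,d$, together with the following data.
\begin{itemize}
\item Every arrow $\alpha\colon i\to j$ is labelled by a map $|\alpha|\colon\bbN^i\to\bbN^j$. For every $i\geq1$ there are a distinguished arrow $o\colon0\to i$, labelled by the origin, and distinguished loops $s_1,\ldots,s_i$ at $i$, where $|s_a|$ adds $1$ to the $a^{\mathrm{th}}$ coordinate.
\item A finite set of relations is given, each equating two parallel paths with the same composite label. It includes the relations $s_as_b=s_bs_a$.
\end{itemize}
For $n\in\bbN^i$, the {\em numeral} $\num n$ is the path $s_1^{n_1}\cdots s_i^{n_i}o\colon0\to i$. For $i=0$ it is the empty path. We require that the relations imply
\begin{equation}\label{eq:evaluate}
\alpha\,\num n=\num{|\alpha|(n)}\qquad\text{for every arrow $\alpha\colon i\to j$ and every $n\in\bbN^i$}\,.
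\end{equation}
A map is {\em definable} if it is the label of an arrow in some calculus. The distinguished arrows alone form a calculus, and two calculi can be merged by identifying their distinguished arrows. So finitely many definable maps always occur in a common calculus.

\begin{lemma}\label{lem:definable}
Every primitive recursive map $\bbN^i\to\bbN^j$ with $i,j\geq1$ is definable.
\end{lemma}
\begin{proof}
A composition of definable maps is definable, by adding an arrow $\gamma$ and a relation $\gamma=\beta\alpha$. A linear map, given by a matrix $(m_{ba})$ with entries in $\bbN$, is definable by the relations $\lambda o=o$ and $\lambda s_a=s_1^{m_{1a}}\cdots s_j^{m_{ja}}\lambda$.

For $f\colon\bbN^a\to\bbN$ and $c\geq1$, let $f^{(c)}\colon\bbN^{c+a}\to\bbN^{c+a+1}$ be the map $(z,x)\mapsto(z,x,f(x))$. We show, by induction on the primitive recursive definition of $f$, that $f^{(c)}$ is definable for all $c$. If $f$ is zero or a projection, $f^{(c)}$ is linear. If $f$ is the successor, $f^{(c)}$ is a linear map followed by some $|s_b|$. If $f=g(h_1,\ldots,h_m)$, then $f^{(c)}$ is a composition of maps of the form $h_b^{(c')}$ and $g^{(c')}$ with linear maps which copy, permute, or delete coordinates.

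Finally, let $f$ be given by \eqref{eq:recursion}. By induction, some calculus contains arrows $\iota,\gamma,\eta$ with labels
\begin{gather*}
|\iota|(z,x)=(z,x,0)\,,\qquad|\gamma|(z,x)=(z,x,0,g(x))\,,\\
|\eta|(z,x,n,w)=(z,x,n+1,h(x,n,w))\,.
\end{gather*}
Add an arrow $\phi$ labelled by $f^{(c)}$ and the relations $\phi\iota=\gamma$ and $\phi s=\eta\phi$, where $s$ is the loop for the last coordinate. They imply $\phi\,\num{(z,x,n)}=\phi s^n\iota\,\num{(z,x)}=\eta^n\gamma\,\num{(z,x)}$, which gives \eqref{eq:evaluate} for $\phi$. This completes the induction. Every primitive recursive map $\bbN^i\to\bbN^j$ is a composition of linear maps and of maps $f^{(c)}$.
\end{proof}

\begin{proposition}\label{prop:corner}
Let $B$ be a recursively presented $k$-algebra. There are a finitely presented $k$-algebra $C$, an integer $d$, and a unital homomorphism $k\times L^d\to C$, such that $eCe\simeq B$, where $e$ is the image of $(1,0)$. If $B$ is countably defined, the same holds with $C$ finitely generated.
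\end{proposition}
\begin{proof}
We use the notation of Definition \ref{def:rp}. Choose primitive recursive maps $f=(f_1,f_2,f_3)$ and $g=(g_1,g_2,g_3)$ from $\bbN$ onto $\Sigma_+$ and $\Sigma_\times$, and an integer $n_0$ with $b_{n_0}=1$. Then $B$ is the $k$-algebra with generators $b_n$, $n\in\bbN$, and relations
\begin{equation}\label{eq:presentation}
b_{f_1(n)}+b_{f_2(n)}=b_{f_3(n)}\,,\qquad b_{g_1(n)}b_{g_2(n)}=b_{g_3(n)}\,,\qquad b_{n_0}=1\,,
\end{equation}
together with finitely many linear relations $\sum_n\lambda_{rn}b_n=0$, where $\lambda_{rn}\in k$ and each sum is finite. Indeed, the relations \eqref{eq:presentation} contain the addition and multiplication tables of $B_0$, so they present $k\otimes_\bbZ B_0$.

By Lemma \ref{lem:definable}, there is a calculus with vertices $0,\ldots,d$, where $d\geq2$, containing arrows $f_1,f_2,f_3,g_3\colon1\to1$ and $g_{12},\iota\colon1\to2$. Here $g_{12}$ is labelled by $(g_1,g_2)$ and $\iota$ by $n\mapsto(0,n)$. At every vertex $i\geq1$ we add a loop $u_0$ for the linear map which doubles the first coordinate, and we put $u_1:=s_1u_0$. This needs no new vertices.

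Add to this quiver two loops $v_0,v_1$ at every vertex $i\geq1$, and two arrows $y\colon1\to0$ and $T\colon2\to1$. Let $C$ be the path algebra over $k$, modulo the relations of the calculus, the Leavitt relations \eqref{eq:Leavitt} at every vertex $i\geq1$, and the relations
\begin{gather}
Ts_1=s_1T\,,\qquad T\iota=oy\,,\label{eq:T}\\
yf_1+yf_2=yf_3\,,\qquad yTg_{12}=yg_3\,,\qquad y\,\num{n_0}=e\,,\qquad\textstyle\sum_n\lambda_{rn}\,y\,\num n=0\,.\label{eq:y}
\end{gather}
Here $e$ is the idempotent of the vertex $0$. The algebra $C$ is finitely presented, and the Leavitt relations give the homomorphism $k\times L^d\to C$.

Put $\beta_n:=y\,\num n\in eCe$. From \eqref{eq:T} we obtain, for $a,a'\in\bbN$,
\begin{equation}\label{eq:Tnum}
T\,\num{(a,a')}=Ts_1^a\iota\,\num{a'}=s_1^aoy\,\num{a'}=\num a\,\beta_{a'}\,,
\end{equation}
and hence $yT\,\num{(a,a')}=\beta_a\beta_{a'}$. Multiplying the first two relations of \eqref{eq:y} on the right by $\num n$, and using the last two, we see that the $\beta_n$ satisfy all the defining relations of $B$. So there is a homomorphism $\theta\colon B\to eCe$ with $\theta(b_n)=\beta_n$.

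We show that $\theta$ is surjective. Let $M\subseteq Ce$ be the span of the elements $\num n\,\theta(b)$, with $\num n$ a numeral at any vertex and $b\in B$. It contains $e$, and it is stable under left multiplication by every arrow. For the arrows of the calculus this is \eqref{eq:evaluate}, for $y$ it is the definition of $\beta_n$, and for $T$ it is \eqref{eq:Tnum}. For $v_j$, note that every numeral at a vertex $i\geq1$ equals $u_{j'}\num m$ for some $j'$ and $m$, and that $v_ju_{j'}\num m=\delta_{jj'}\num m$. Hence $M=Ce$ and $eCe=\theta(B)$.

To see that $\theta$ is injective, we construct a representation of $C$ by right $B$-modules. Attach to the vertex $i$ the free right $B$-module with basis $\{[n]\}_{n\in\bbN^i}$. In particular, the vertex $0$ carries $B$. Let the arrows of the calculus act on basis elements through their labels, let $v_j$ act as the transpose of $u_j$, and set $y[n]:=b_n$ and $T[a,a']:=[a]\,b_{a'}$. The relations of the calculus, \eqref{eq:Leavitt}, and \eqref{eq:T} hold on basis elements by inspection, and \eqref{eq:y} holds by the defining relations of $B$. The element $\theta(b)$ acts on $B$ as left multiplication by $b$. So $\theta$ is an isomorphism.

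If $B_0$ is merely countable, take for $f$ and $g$ arbitrary surjections, and impose \eqref{eq:evaluate} on the five arrows $f_1,f_2,f_3,g_3,g_{12}$ as an infinite set of relations. The rest of the proof is unchanged, and $C$ is finitely generated.
\end{proof}

\subsection{Removing the quotient}
We have no control on $E(C/CeC)$. The next construction replaces this quotient by a graded algebra, to which Lemma \ref{lem:graded} applies.

\begin{proposition}\label{prop:A}
Let $B$ be a recursively presented, resp.\ countably defined, $k$-algebra. There are a finitely presented, resp.\ finitely generated, $k$-algebra $A$ and an idempotent $e\in A$ with $eAe\simeq B$, such that $E(eAe)\to E(A)$ is invertible for every admissible invariant $E$. This isomorphism is compatible with the morphisms $E(k)\to E(B)$ and $E(k)\to E(A)$ induced by the units.
\end{proposition}
\begin{proof}
Let $C$ be as in Proposition \ref{prop:corner}. Choose a surjection onto $C$ from a free product
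$$F:=(k\times L^d)\ast_kk\langle x_1,\ldots,x_m\rangle\,,$$
extending the given map on $k\times L^d$, and let $(r_j)_j$ generate its kernel. If $C$ is finitely presented, finitely many $r_j$ suffice. With $e:=(1,0)\in k\times L^d$ and $t$ a central variable, set
$$A:=F[t]\big/\big((t-1)e\,,\ tr_j\text{ for all }j\big)\,.$$
This algebra has the required finiteness property, and $A/(t-1)A=C$. If $a\in eAe$ maps to zero in $C$, then $a=(t-1)a'$ for some $a'$, and so $a=ae=a'(t-1)e=0$. Hence $eAe\simeq eCe\simeq B$.

On the other hand, $A/AeA=\overline F[t]/(t\overline r_j)_j$, where $\overline F=L^d\ast_kk\langle x_1,\ldots,x_m\rangle$. This algebra is graded by the powers of $t$, and its part of degree zero is $\overline F$. In turn $\overline F$ is graded by the number of letters $x_i$, and its part of degree zero is $L^d$. Lemmas \ref{lem:graded} and \ref{lem:Leavitt} give
$$E(A/AeA)\simeq E(\overline F)\simeq E(L)^{\oplus d}=0\,.$$
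By Lemma \ref{lem:idempotent}, the morphism $E(eAe)\to E(A)$ is invertible.

Its composition with the unit of $eAe$ is induced by the module $eA$, while the unit of $A$ is induced by $eA\oplus(1-e)A$. The module $(1-e)A$ is obtained by extension of scalars from $L^d$, so the morphism $E(k)\to E(A)$ that it induces factors through $E(L^d)=0$. This proves the last claim.
\end{proof}

Proposition \ref{prop:A} proves the assertions of Theorem \ref{thm:models} on $A$.

\subsection{The dg algebras $S$ and $P$}\label{sub:P}
From now on $B$ is recursively presented. Let $S$ be the dg algebra \eqref{eq:cell} attached to a finite presentation of $A$. It lives in degrees $\leq0$ and $H^0(S)=A$. So $E(S)\simeq E(A)\simeq E(B)$ by (b).

To construct $P$, apply Proposition \ref{prop:A} to the recursively presented algebra $k\times B$, and call $A'$ the result. Then the unit $\eta\colon E(k)\to E(A')\simeq E(k)\oplus E(B)$ is a split monomorphism with cokernel $E(B)$. By adding a generator for every initial segment of every monomial in the relations, we can present $A'$ by generators $x_1,\ldots,x_m$ and finitely many relations of the form $\sum_{0\leq i,j\leq m}c_{ij}x_ix_j=0$, where $x_0:=1$.

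Let $\Lambda$ be the path algebra of the quiver with vertices $1,2,3$ and arrows $a_0,\ldots,a_m\colon1\to2$ and $a'_0,\ldots,a'_m\colon2\to3$, modulo the relations $a'_ia_0=a'_0a_i$ and one relation $\sum c_{ij}a'_ia_j=0$ for each relation of $A'$. It is finite dimensional. Its three indecomposable projective modules form a full exceptional collection, so $E(\Lambda)\simeq E(k)^{\oplus3}$.

View $a_0$ and $a'_0$ as maps between these projective modules. After inverting them, the three vertices become isomorphic. Setting $x_i:=a_0^{-1}a_i$, the first relations read $a'_i=a'_0a_0x_ia_0^{-1}$, and then $a'_ia_j=a'_0a_0x_ix_j$. Hence the universal localization of $\Lambda$ at $\{a_0,a'_0\}$ is $M_3(A')$. Under the Morita equivalence with $A'$, each of the three projective modules goes to the free module of rank one.

Let $P$ be the dg algebra of endomorphisms of the complex $\mathrm{cone}(a_0)\oplus\mathrm{cone}(a'_0)$. It is concentrated in degrees $-1,0,1$. The underlying module of this complex is a summand of $\Lambda\oplus\Lambda$, so
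\begin{equation}\label{eq:dimension}
\dim P\leq4\dim\Lambda\leq4\big(3+2(m+1)+(m+1)^2\big)\,.
\end{equation}
The two cones generate a copy of $\perf_\dg(P)$ in $\perf_\dg(\Lambda)$. The dg quotient is Morita equivalent to the derived localization of $\Lambda$ at $\{a_0,a'_0\}$. For maps between finitely generated projective modules, the derived localization has no cohomology in positive degrees and its $H^0$ is the universal localization; see \cite[\S3]{Dwyer}. Conditions (a) and (b) thus give a distinguished triangle
$$E(P)\too E(k)^{\oplus3}\stackrel{(\eta,\eta,\eta)}{\too}E(A')\too E(P)[1]\,.$$
Up to automorphisms of its source and target, the middle morphism is the direct sum of the identity of $E(k)$ and the zero morphism $E(k)^{\oplus2}\to E(B)$. Therefore $E(P)\simeq E(k)^{\oplus2}\oplus E(B)[-1]$. \qed

\section{Proof of Corollary \ref{cor:bounded}}
Let $R_n$ be the quotient of $\bbZ\langle y_0,y_1,\ldots\rangle$ by the $n^{\mathrm{th}}$ recursively enumerable set of relations. Consider the ring $R_\infty:=\bbZ[\nu]\oplus\bigoplus_{n\in\bbN}R_n$, in which the $R_n$ are mutually orthogonal ideals and $\nu$ acts on $R_n$ as multiplication by $n$. It is recursively presented.

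Every recursively presented $\bbQ$-algebra $B$ is isomorphic as a ring to some $R_n$, and then $\bbQ\otimes R_n\simeq B$. The element $\nu-n$ acts invertibly on $\bbQ\otimes R_{n'}$ for $n'\neq n$, and as zero on $\bbQ\otimes R_n$. Hence
$$(\bbQ\otimes R_\infty)/(\nu-n)\simeq\bbQ\times B\,.$$
Use this presentation of $\bbQ\times B$ in \S\ref{sub:P}. The integer $n$ enters the finite presentations of $C$ and of $A'$ only as one of the scalars $\lambda_{rn}$ in \eqref{eq:y}. So the number $m$ in \eqref{eq:dimension} can be chosen independent of $B$. \qed

\section{Proof of Theorem \ref{thm:periods}}
The de Rham--Betti realization of \cite[\S2]{Tabuada} factors by construction through the derived category of ind-Nori motives. Hence every component of $(H^\ast_{dRB})^\nc(\cA)$ is the realization of an ind-Nori motive, and its periods lie in $\bP$. Since $t^2=(2\pi i)^{-1}$ is a unit of $\bP$, the inclusion $\cP^\nc(\cA)\subseteq\bP\oplus\bP t$ follows.

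Let $D_0,D_1,\ldots$ be an effective list of all finite presentations of commutative $k$-algebras, and let $B:=k\oplus\bigoplus_nD_n$ be the unitalization of their direct sum. By Remark \ref{rk:fg}, it is a recursively presented $k$-algebra. Each $D_n$ is a direct factor of $B$. Let $A$, $S$, and $P$ be the models given by Theorem \ref{thm:models}. By Proposition \ref{prop:admissible}, $\bM(D_n)$ is a summand of $\bM(A)\simeq\bM(S)$, and $\bM(D_n)[-1]$ is a summand of $\bM(P)$. In characteristic zero, $H^\nc$ extends the modified realization of all schemes of finite type \cite[Thm.~1.2]{Tabuada}. So for every affine $k$-scheme $X$ of finite type, $H^m_{dRB}(X)$ is a summand of the degree $m$ component of the realizations of $A$ and $S$, and $H^{m-1}_{dRB}(X)$ is a summand of the degree $m$ component of the realization of $P$.

The ring $\bP$ is spanned over $k$ by the numbers $c\,(2\pi i)^{-a}$, where $a\geq0$ and $c$ is a period of $H^n(X,Y)$ for some affine variety $X$ and closed subvariety $Y$; see \cite{HM}. The scheme $X':=X\amalg_YX$ is affine of finite type, and $H^n(X,Y)$ is a summand of $H^n(X')$. Let $Q$ be the affine line with $0$ and $1$ identified. Then $1$ is a period of $H^1(Q)$, while $2\pi i$ is a period of $H^1(\bbG_m)$. By the K\"unneth formula, $c\,(2\pi i)^b$ is a period of
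$$H^{n+b+j}(X'\times\bbG_m^b\times Q^j)\qquad\text{for all }b,j\geq0\,.$$
Given $\varepsilon\in\{0,1\}$, take $b:=n+1$ and $m:=2(a+b)+\varepsilon$. Then $n+b\leq m-1$, so $c\,(2\pi i)^b$ is a period of an affine scheme in degree $m$, and also in degree $m-1$. Consequently, the element
$$c\,(2\pi i)^b\,t^m=c\,(2\pi i)^{-a}\,t^\varepsilon$$
belongs to $\cP^\nc(A)$, to $\cP^\nc(S)$, and to $\cP^\nc(P)$. These elements span $\bP\oplus\bP t$. \qed

\section{Proof of Proposition \ref{prop:undecidable}}
Given a Turing machine, let $B$ be the algebra $\bbQ[z,z^{-1}]$ with the relation $1=0$ added if and when the machine halts. This is a recursive presentation. The constructions of \S\ref{sec:proof-models} are effective, so a finite presentation of $A$ and the structure constants of $P$ can be computed from the machine.

If the machine halts, then $\bM(A)=0$ and $\bM(P)\simeq\bM(\bbQ)^{\oplus2}$, and both algebras of periods equal $\bbQ$. If it does not halt, then $B=\cO(\bbG_m)$. In that case $H^1(\bbG_m)$ contributes $2\pi i\,t$ to $\cP^\nc(A)$, and $H^0(\bbG_m)$ contributes $t$ to $\cP^\nc(P)$. A decision procedure for either problem would therefore solve the halting problem. \qed

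\begin{thebibliography}{00}

\bibitem{BDM} G.~Baumslag, E.~Dyer and C.~F.~Miller III, {\em On the integral homology of finitely presented groups}. Topology {\bf 22} (1983), 27--46.

\bibitem{Belyaev} V.~Ya.~Belyaev, {\em Subrings of finitely presented associative rings}. Algebra and Logic {\bf 17} (1978), 407--414.

\bibitem{Blanc} A.~Blanc, {\em Topological $K$-theory of complex noncommutative spaces}. Compos. Math. {\bf 152} (2016), 489--555.

\bibitem{Carlsson} G.~Carlsson, {\em A counterexample to a conjecture of Steenrod}. Invent. Math. {\bf 64} (1981), 171--174.

\bibitem{CT} G.~Corti\~nas and A.~Thom, {\em Bivariant algebraic $K$-theory}. J. Reine Angew. Math. {\bf 610} (2007), 71--123.

\bibitem{Cuntz} J.~Cuntz, {\em $K$-theory for certain $C^\ast$-algebras}. Ann. of Math. {\bf 113} (1981), 181--197.

\bibitem{Drinfeld} V.~Drinfeld, {\em DG quotients of DG categories}. J. Algebra {\bf 272} (2004), 643--691.

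\bibitem{Dwyer} W.~G.~Dwyer, {\em Noncommutative localization in homotopy theory}. Noncommutative localization in algebra and topology, London Math. Soc. Lecture Note Ser. {\bf 330} (2006), 24--39.

\bibitem{EM} S.~Eilenberg and S.~MacLane, {\em On the groups $H(\Pi,n)$, II}. Ann. of Math. {\bf 60} (1954), 49--139.

\bibitem{Goodwillie} T.~Goodwillie, {\em Cyclic homology, derivations, and the free loopspace}. Topology {\bf 24} (1985), 187--215.

\bibitem{Higman} G.~Higman, {\em Subgroups of finitely presented groups}. Proc. Roy. Soc. London Ser. A {\bf 262} (1961), 455--475.

\bibitem{HM} A.~Huber and S.~M\"uller-Stach, {\em Periods and Nori motives}. Ergeb. Math. Grenzgeb. (3) {\bf 65}, Springer, 2017.

\bibitem{Kan} D.~Kan, {\em On c.s.s. complexes}. Amer. J. Math. {\bf 79} (1957), 449--476.

\bibitem{Keller} B.~Keller, {\em On differential graded categories}. International Congress of Mathematicians (Madrid), Vol.~II, Eur. Math. Soc. (2006), 151--190.

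\bibitem{Konovalov} A.~Konovalov, {\em Nilpotent invariance of semi-topological $K$-theory of dg-algebras and the lattice conjecture}. Available at arXiv:2102.01566.

\bibitem{KontsevichTalk} M.~Kontsevich, {\em Categorification, NC Motives, Geometric Langlands, and Lattice Models}. Talk at the Geometric Langlands Seminar, University of Chicago, 2006.

\bibitem{KontsevichNotes} \bysame, {\em Notes on motives in finite characteristic}. Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. {\bf 270} (2009), 213--247.

\bibitem{LT} M.~Land and G.~Tamme, {\em On the $K$-theory of pullbacks}. Ann. of Math. {\bf 190} (2019), 877--930.

\bibitem{Matsumoto} K.~Matsumoto, {\em $p$-adic periods of categories}. Available at arXiv:2612.21650.

\bibitem{NRS} A.~Neeman, A.~Ranicki and A.~Schofield, {\em Representations of algebras as universal localizations}. Math. Proc. Cambridge Philos. Soc. {\bf 136} (2004), 105--117.

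\bibitem{Orlov} D.~Orlov, {\em Finite-dimensional differential graded algebras and their geometric realizations}. Adv. Math. {\bf 366} (2020), 107096.

\bibitem{RSW} M.~Ramzi, V.~Sosnilo and C.~Winges, {\em Every spectrum is the $K$-theory of a stable category}. Available at arXiv:2401.06510.

\bibitem{Rogers} H.~Rogers, {\em Theory of recursive functions and effective computability}. McGraw-Hill, 1967.

\bibitem{Serre} J.-P.~Serre, {\em Galois cohomology}. Springer, 1997.

\bibitem{Suslin1} A.~Suslin, {\em On the $K$-theory of algebraically closed fields}. Invent. Math. {\bf 73} (1983), 241--245.

\bibitem{Suslin2} \bysame, {\em On the $K$-theory of local fields}. J. Pure Appl. Algebra {\bf 34} (1984), 301--318.

\bibitem{Tabuada} G.~Tabuada, {\em Modified mixed realizations, new additive invariants, and periods of dg categories}. Preprint, arXiv, March 2016.

\bibitem{TabuadaAdd} \bysame, {\em Invariants additifs de DG-cat\'egories}. Int. Math. Res. Not. (2005), no.~53, 3309--3339.

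\bibitem{TabuadaCoeff} \bysame, {\em $\bbA^1$-homotopy invariance of algebraic $K$-theory with coefficients and du Val singularities}. Ann. $K$-Theory {\bf 2} (2017), 1--25.

\bibitem{TabuadaWeil} \bysame, {\em Noncommutative Weil conjecture}. Adv. Math. {\bf 404} (2022).

\bibitem{Thomason} R.~W.~Thomason, {\em Algebraic $K$-theory and \'etale cohomology}. Ann. Sci. \'Ecole Norm. Sup. {\bf 18} (1985), 437--552.

\bibitem{TV} B.~To\"en and M.~Vaqui\'e, {\em Moduli of objects in dg-categories}. Ann. Sci. \'Ecole Norm. Sup. {\bf 40} (2007), 387--444.

\bibitem{Weibel} C.~Weibel, {\em Homotopy algebraic $K$-theory}. Contemp. Math. {\bf 83} (1989), 461--488.

\end{thebibliography}
\end{document}
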